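# Localization, smooth density of states and Poisson statistics for long range alloy models with singular disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a linear random field on $\mathbb Z^d$ whose coefficients decay like $|x|^{-\alpha}$. We study the Schrödinger operator $\kappa\Delta+V$ for small $\kappa$, with no regularity assumption on the law of the innovations. By a Fourier transform in the energy and a projection that records a few multipole moments of the innovations, we show that the whole spectrum is exponentially localized and that the density of states is infinitely differentiable. If the tail of the coefficients solves no linear differential equation with constant coefficients, then the spectrum is also simple, and the local eigenvalue statistics are Poisson at almost every energy. The results apply to Bernoulli innovations in every dimension and reach down to $\alpha>d/2$, the threshold for the existence of $V$.

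**Keywords:** linear random field, alloy model, Bernoulli disorder, density of states, Poisson statistics, projection operator

## 1. Introduction

Let $H=\kappa\Delta+V$ be a random Schrödinger operator on $\ell^2(\mathbb Z^d)$, where $\Delta$ is the adjacency operator. If the variables $V(x)$ are i.i.d. with a sufficiently regular density and $\kappa$ is small, then $H$ is well understood. The spectrum is localized [Fröhlich and Spencer (1983); von Dreifus and Klein (1989)], the density of states is regular [Wegner (1981); Dolai, Krishna and Mallick (2020)], and the eigenvalues are locally Poisson [Minami (1996)]. The proofs rely on averaging over the value of one random variable.

This averaging is not available for Bernoulli disorder, which describes a binary alloy. In that case localization was proved by Carmona, Klein and Martinelli (1987) for $d=1$, and near the spectral edge by Ding and Smart (2020) for $d=2$ and by Li and Zhang (2022) for $d=3$. Imbrie (2021) treated discrete laws with many values. Less is known about the eigenvalues. Bourgain (2014) obtained Poisson statistics for $d=1$ at special values of the coupling constant.

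In this paper, the potential is the linear random field
$$V(x)=\sum_{y\in\mathbb Z^d}a(x-y)\,\varepsilon_y, \tag{1.1}$$
where the innovations $\varepsilon_y$ are i.i.d. and $a$, the potential of one impurity, decays like $|x|^{-\alpha}$. For innovations with a density, localization for such alloy models was studied by von Dreifus and Klein (1991) in the Gaussian case, by Kirsch, Stollmann and Stolz (1998) in the continuum with $\alpha>2d$, and by Elgart, Shamis and Sodin (2014) for exponentially decaying $a$. Poisson statistics for certain alloy models, again with a density, are due to Tautenhahn and Veselić (2014) and Dietlein and Elgart (2021).

For Bernoulli innovations, Bourgain (2004) proved localization at the edge for an exponentially decaying $a$. The work closest to ours is that of Chulaevsky (2016a, 2016b). He put forward the principle that a tail of infinite range smooths any non-degenerate disorder, and he exploited it through products of characteristic functions. The second paper proves localization and finite volume smoothness for summable power laws that are made piecewise constant, so that remote impurities shift the spectrum of a box by an exact scalar. To our knowledge, the three conclusions above have not been established for true power laws with singular innovations. In particular, we know of no proof of Poisson statistics in this setting, or of localization when $a$ is not summable.

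We prove these results with the method that Sang, Sang and Xu (2018) used for kernel entropy estimation. They write a function of a linear process as a Fourier integral and compute the projections of each exponential as products of characteristic functions. The effect of one innovation is then measured by $\sqrt{\operatorname{Var}(e^{\iota\theta\varepsilon})}$, which makes sense for every law.

We apply this scheme to $e^{\iota tH}$. Two obstacles arise: the innovations do not commute with $\Delta$, and distant boxes are strongly dependent. We therefore project onto a $\sigma$-field that hides a short segment of innovations but records its first $m$ multipole moments. The hidden randomness creates a field that decays like $|x|^{-\alpha-m}$. Distant boxes hardly feel it, while a nearby box sees a scalar shift plus a small perturbation. The subadditivity of $\sqrt{\operatorname{Var}(e^{\iota\theta\varepsilon})}$ shows that this shift stays random after the projection. We do not use a Minami estimate. Klein and Molchanov (2006) deduced simplicity of the spectrum from that estimate, whereas we prove simplicity directly and deduce Poisson statistics from it.

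We write $\iota=\sqrt{-1}$ and $\widehat g(t)=\int e^{\iota tu}g(u)\,du$. On $\mathbb R^d$, $|x|$ is the maximum norm, $\|x\|$ the Euclidean norm, and $\langle x\rangle=1+|x|$. We put $B(x,s)=\{y\in\mathbb Z^d:|y-x|\le s\}$. For $\Lambda\subset\mathbb Z^d$, $H_\Lambda$ is the restriction of $H$ to $\ell^2(\Lambda)$, $\sigma(H_\Lambda)$ is its spectrum, and $\mu^\Lambda_x$ is its spectral measure at the basis vector $\delta_x$. We drop $\Lambda$ when $\Lambda=\mathbb Z^d$. Positive constants $c,C$ may depend on $d$, $a$, the law of $\varepsilon_0$ and parameters declared fixed.

Section 2 states the main results. Section 3 contains examples, and Section 4 an application to eigenvalue counts. All proofs are in Section 5.

## 2. Main results

**Assumption 1.** The function $a:\mathbb R^d\to\mathbb R$ is smooth. For some $\alpha>0$, as $r\to\infty$, the functions $r^\alpha a(r\,\cdot)$ converge with all derivatives, locally uniformly on $\mathbb R^d\setminus\{0\}$, to a function $a_0\not\equiv0$. The innovations are real, i.i.d. and not a.s. constant. Moreover, $\mathbb E|\varepsilon_0|^q<\infty$ for some $q\in(0,2]$ with $\alpha q>d$, and $\mathbb E\varepsilon_0=0$ if $q>1$.

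**Assumption 2.** If $\Pi$ is a nonzero homogeneous polynomial, then $\Pi(\partial)a_0$ does not vanish identically on $\mathbb R^d\setminus\{0\}$.

Under Assumption 1, $a_0$ is homogeneous of degree $-\alpha$, and the derivatives of $a$ of order $j$ are $O(\langle x\rangle^{-\alpha-j})$. The series (1.1) converges a.s. and in $L^q$. Indeed, subadditivity for $q\le1$ and the von Bahr–Esseen inequality for $q>1$ give
$$\mathbb E\Big|\sum_{|y|>R}a(-y)\varepsilon_y\Big|^q\le 2\,\mathbb E|\varepsilon_0|^q\sum_{|y|>R}|a(y)|^q\le CR^{d-\alpha q}. \tag{2.1}$$
Each $H_\Lambda$ is self-adjoint on the domain of $V$. If $P_E$ are its eigenprojections, we set
$$\mathcal C_\Lambda(x,y)=\sum_E\|P_E\delta_x\|\,\|P_E\delta_y\|\le1 .$$

**Theorem 2.1.** *Under Assumption 1 there is $\kappa_0\in(0,1]$ such that the following holds for $0<\kappa\le\kappa_0$ and every $\Lambda\subset\mathbb Z^d$. Almost surely, $H_\Lambda$ has pure point spectrum and each eigenfunction is $O(e^{-|y|/4})$. For every $p>0$,*
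$$\mathbb E\,\mathcal C_\Lambda(x,y)\le C_p\langle x-y\rangle^{-p}, \tag{2.2}$$
*where $C_p$ does not depend on $\Lambda$ or $\kappa$.*

**Theorem 2.2.** *Let Assumption 1 hold and $0<\kappa\le\kappa_0$. For all $x\in\Lambda\subset\mathbb Z^d$, the measure $\mathbb E\mu_x^\Lambda$ has a $C^\infty$ density. This density and each of its derivatives are bounded uniformly in $x$ and $\Lambda$. In particular, the density of states measure $\mathbb E\mu_0$ has a density $\rho\in C^\infty(\mathbb R)$.*

**Theorem 2.3.** *Let Assumptions 1 and 2 hold and $0<\kappa\le\kappa_0$. Then a.s. every eigenvalue of $H$ is simple. Let $E_j^L$ be the eigenvalues of $H_{\Lambda_L}$, counted with multiplicity, where $\Lambda_L=B(0,L)$. For Lebesgue almost every $E$, the point process*
$$\xi_{L,E}=\sum_j\delta_{|\Lambda_L|(E_j^L-E)}$$
*converges in distribution, as $L\to\infty$, to the Poisson process on $\mathbb R$ with constant intensity $\rho(E)$.*

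**Remark 2.1.** For non-degenerate innovations, (1.1) can converge only if $\sum a(y)^2<\infty$. So for centred innovations with finite variance, the range $\alpha>d/2$ in Assumption 1 is optimal. It includes the long memory range $d/2<\alpha\le d$. The function $a$ may change sign, and its values on any finite subset of $\mathbb Z^d$ are arbitrary.

**Remark 2.2.** Since $\sup_t|\langle\delta_y,e^{\iota tH}\delta_x\rangle|\le\mathcal C(x,y)$, the bound (2.2) gives dynamical localization in expectation, with moments of all orders.

**Remark 2.3.** The tail of $a$ is essential, and we make no claim about the model with i.i.d. Bernoulli potential. For that model the conclusion of Theorem 2.2 is false when $d=1$ and $\kappa$ is small; see Carmona, Klein and Martinelli (1987).

## 3. Examples

**Example 3.1 (Bernoulli innovations).** Let $\varepsilon_0=\pm1$ with equal probabilities and $\alpha>d/2$. Take $a(x)=(1+\|x\|^2)^{-\alpha/2}$, or take $a(0)=1$ and $a(x)=c\|x\|^{-\alpha}$ at the other lattice points, with any $c\ne0$. Theorems 2.1 and 2.2 apply. By Lemma 5.5, Theorem 2.3 applies if $\alpha\notin\{d-2,d-4,\dots\}$, which is automatic for $d\le4$. If $\alpha>d$, any non-degenerate bounded law may be used, centred or not.

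**Example 3.2 (Symmetric stable innovations).** If $\varepsilon_0$ is symmetric stable of index $\gamma<2$, the same conclusions hold when $\alpha\gamma>d$. Take $q\in(d/\alpha,\gamma)$.

**Example 3.3 (Random dipoles).** Let $d=3$, $a(x)=x_1/\|x\|^3$ for large $x$, and $\varepsilon_0=\pm1$ with equal probabilities. Here $\alpha=2$, so $a$ is not summable. Theorems 2.1 and 2.2 apply. Since $a_0$ is harmonic, Assumption 2 fails, and we do not determine the local statistics.

## 4. An application to eigenvalue counts

Summing the bound of Theorem 2.2 over $x\in\Lambda$ gives a Wegner estimate that is linear in the volume and in the length of the interval. Theorem 2.3, applied to the event that $[-u,u]$ contains no point, gives the law of the distance to the spectrum.

**Corollary 4.1.** *Under the conditions of Theorem 2.2, $\mathbb E\operatorname{tr}\mathbf 1_I(H_\Lambda)\le C|\Lambda||I|$ for all finite $\Lambda$ and all intervals $I$. Under the conditions of Theorem 2.3, for almost every $E$ and all $u>0$,*
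$$\mathbb P\big(|\Lambda_L|\operatorname{dist}(E,\sigma(H_{\Lambda_L}))>u\big)\longrightarrow e^{-2\rho(E)u}.$$

## 5. Proofs

We begin with four lemmas on projections. Their constants do not depend on $\kappa$.

Fix $b\ge1$ such that the law of $\varepsilon_0$ given $|\varepsilon_0|\le b$ is non-degenerate. Let $\zeta,\zeta'$ be independent with this conditional law, and let $\phi$ be its characteristic function. Put
$$\nu(\theta)=\sqrt{\operatorname{Var}(e^{\iota\theta\zeta})}=\sqrt{1-|\phi(\theta)|^2}=2^{-1/2}\big\|1-e^{\iota\theta(\zeta-\zeta')}\big\|_{L^2}.$$
The last expression shows that $\nu$ is even and subadditive. Fix $\theta_0>0$ such that $\nu>0$ on $(0,\theta_0]$.

Fix an integer $m\ge1$ and $z\in\mathbb R^d$ with $|z|=1$. For a large power of two $r$, let $y_r$ be a lattice point nearest to $rz$, and let $n=\lceil(\log r)^4\rceil$. The *segment of scale $r$ attached to $x$* consists of the sites $x-y_r-se_1$, $1\le s\le n$. Call its innovations $\varepsilon_{(s)}$, and set
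$$\zeta_s=\varepsilon_{(s)}\mathbf 1\{|\varepsilon_{(s)}|\le b\},\qquad M_j=\sum_{s=1}^n\frac{s^j}{j!}\zeta_s .$$
Give each segment its own auxiliary variables $U_0,\dots,U_{m-1}$. They are uniform on $[-e^{-\sqrt n},e^{-\sqrt n}]$ and independent of each other and of everything else. The *record* of the segment is
$$\mathcal R=\big((\varepsilon_{(s)}-\zeta_s)_{s\le n},\ (M_j+U_j)_{j<m}\big).$$
The $\sigma$-field that *hides* a family of disjoint segments is generated by their records and by all innovations and auxiliary variables that do not belong to them.

The first lemma says that $M_m$ remains random when the record is known. Its proof uses Weyl's device of differencing a polynomial phase; see Konyagin and Schlag (1999) for a related use with characteristic functions.

**Lemma 5.1.** *Fix $m$, $J$ and $\theta_1\in(0,\theta_0]$. If $\theta_1\le|\theta|\le\theta_0$ and $G=\zeta_{s_1}\cdots\zeta_{s_k}$ with $0\le k\le J$, then*
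$$\mathbb E\big|\mathbb E[Ge^{\iota\theta M_m}\mid\mathcal R]\big|\le Ce^{-cn}.$$

**Proof.** Let $\mathbb E'$ denote expectation given $(\varepsilon_{(s)}-\zeta_s)_{s\le n}$. Call $s$ free if $|\varepsilon_{(s)}|\le b$. Under $\mathbb E'$, the $\zeta_s$ at free sites are i.i.d. with characteristic function $\phi$, and the others vanish.

The complex measure $A\mapsto\mathbb E'[Ge^{\iota\theta M_m};(M_j+U_j)_{j<m}\in A]$ has a density $h$ on $\mathbb R^m$, supported in a cube of side $Cn^m$. The quantity to be estimated is $\mathbb E\|h\|_1$. If $h_0$ is the density of $(U_j)_{j<m}$, then
$$\widehat h(\lambda)=\widehat h_0(\lambda)\,\mathbb E'\Big[G\prod_se^{\iota\pi(s)\zeta_s}\Big],\qquad \pi(s)=\theta\frac{s^m}{m!}+\sum_{j<m}\lambda_j\frac{s^j}{j!}.$$
The $m$-th difference of $\pi$ equals $\theta$ for every $\lambda$. Hence
$$\nu(\theta)\le\sum_{i=0}^m\binom mi\nu(\pi(s+i)).$$
So among any $m+1$ consecutive sites there is one with $|\phi(\pi(s))|^2\le1-4^{-m}\nu(\theta)^2\le e^{-2c}$.

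Form $\lfloor n/(m+1)\rfloor$ disjoint groups of $m+1$ consecutive sites, and let $N$ be the number of groups whose sites are all free. At most $J$ groups meet $\{s_1,\dots,s_k\}$. Therefore $|\widehat h|\le b^Je^{-c(N-J)}|\widehat h_0|$. The Cauchy–Schwarz inequality and Plancherel's theorem give
$$\|h\|_1\le Cn^{m^2/2}e^{-cN}\|h_0\|_2\le Cn^{m^2/2}e^{m\sqrt n/2}e^{-cN}.$$
Since $N$ is binomial with a fixed positive success probability, $\mathbb Ee^{-cN}\le Ce^{-c'n}$. ∎

Consider the segment of scale $r$ attached to $x$, and define
$$w_s(v)=a(v+y_r+se_1)-\sum_{j<m}\frac{s^j}{j!}\partial_1^ja(v+y_r),\qquad W(v)=\sum_sw_s(v)\zeta_s-\sum_{j<m}\partial_1^ja(v+y_r)U_j .$$
Then $V(x+v)-W(v)$ is measurable with respect to the $\sigma$-field that hides the segment. Put $c_r=\partial_1^ma(y_r)$. By Taylor's formula,
$$|w_s(v)-c_rs^m/m!|\le Cn^{m+1}r^{-\alpha-m-1/2}\quad\text{if }|v|\le\sqrt r, \tag{5.1}$$
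$$|W(v)|\le C\big(n^{m+1}|v|^{-m}+e^{-\sqrt n}\big)|v|^{-\alpha}\quad\text{if }|v|\ge4r. \tag{5.2}$$

We have $\partial_1^ma_0\not\equiv0$. Otherwise $a_0$ would be a polynomial tending to zero on each half-line parallel to $e_1$ that avoids the origin. Unless stated otherwise, we choose $z$ with $\partial_1^ma_0(z)\ne0$. Then $r^{\alpha+m}c_r$ has a nonzero limit. So for all large $|t|$ there is a power of two $r(t)\asymp|t|^{1/(\alpha+m)}$ with
$$2^{-\alpha-m-1}\theta_0\le|t\,c_{r(t)}|\le\theta_0 .$$

**Lemma 5.2.** *Fix $m$ and $p$, and let $|t|$ be large. Let $\mathcal G$ hide the segment of scale $r=r(t)$ attached to $x$. There is a function $\beta(t)\ge0$ of its record such that $\mathbb E\beta(t)\le C|t|^{-p}$ and*
$$\big\|\mathbb E[e^{\iota tH_Q}\mid\mathcal G]\big\|\le\beta(t)\qquad\text{for all }Q\subset B(x,\sqrt r).$$

**Proof.** Put $\theta=tc_r$. By (5.1),
$$tH_Q=A+\theta M_m\,\mathrm{Id}+Y+Y',\qquad Y=\sum_s\zeta_sY_s .$$
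Here all matrices are Hermitian, $A$ is $\mathcal G$-measurable, and $\|Y'\|\le C|t|e^{-\sqrt n}$. The $Y_s$ are deterministic, with $\|Y_s\|\le Cn^{m+1}r^{-1/2}$. Thus $\|Y_s\|\le1$ and $\|Y\|\le r^{-1/3}$ for large $|t|$.

Removing $Y'$ changes the exponential by at most $\|Y'\|$, and the scalar $e^{\iota\theta M_m}$ factors out. Iterating Duhamel's formula gives
$$e^{\iota(A+Y)}=\sum_{k<J}\iota^k\int_{u_i\ge0,\ u_0+\dots+u_k=1}e^{\iota u_0A}Ye^{\iota u_1A}\cdots Ye^{\iota u_kA}\,du_1\cdots du_k$$
up to an error of norm at most $\|Y\|^J$. After expanding $Y$, each term is a monomial $\zeta_{s_1}\cdots\zeta_{s_k}$ times a $\mathcal G$-measurable matrix of norm at most one. Since the segment is independent of the remaining variables, we may take
$$\beta(t)=\sum_{k<J}\sum_{s_1,\dots,s_k}\big|\mathbb E[\zeta_{s_1}\cdots\zeta_{s_k}e^{\iota\theta M_m}\mid\mathcal R]\big|+r^{-J/3}+C|t|e^{-\sqrt n}.$$
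Choose $J\ge3p(\alpha+m)$ and apply Lemma 5.1, recalling that $\sqrt n\ge(\log r)^2$. ∎

The next lemma is a conditional Wegner estimate in which the distant potential is almost frozen.

**Lemma 5.3.** *For each integer $m>\max(\alpha,d)$ there is $R^*_m$ with the following property. For $R\ge R_m^*$ and $x\in\mathbb Z^d$, there are disjoint segments in $B(x,R/4)$, hidden by a $\sigma$-field $\mathcal G$, and a function $\beta\ge0$ of their records, such that:*

1. *$\mathbb E\beta\le R^{-m/5}$;*
2. *if $|y-x|\ge R/2$, then $V(y)$ is within $R^{-m/2}|y-x|^{-\alpha}$ of a $\mathcal G$-measurable variable;*
3. *if $Q\subset B(x,R^{1/20})$ and $E$ is $\mathcal G$-measurable, then $\mathbb P\big(\operatorname{dist}(E,\sigma(H_Q))\le7R^{-m/2}\mid\mathcal G\big)\le\beta$.*

**Proof.** Put $T=R^{m/2}$. Use the segments attached to $x$ with scales $r(t)$, $T^{1/2}\le|t|\le T$. These are $O(\log R)$ powers of two between $cR^{1/8}$ and $CR^{1/2}$. For large $R$ the segments are disjoint, lie in $B(x,R/4)$, and satisfy $\sqrt{r(t)}\ge R^{1/20}$. Summing (5.2) over them proves part 2.

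Choose a bounded function $K$ on $[-1,1]$ such that $\widehat K\ge0$ on $\mathbb R$ and $\widehat K\ge1$ on $[-7,7]$. The indicator of the event in part 3 is at most
$$\operatorname{tr}\widehat K(T(H_Q-E))=\frac1T\int_{-T}^TK(t/T)e^{-\iota tE}\operatorname{tr}e^{\iota tH_Q}\,dt .$$
The $\sigma$-field $\mathcal G$ is contained in the one that hides any single one of these segments, and each $\beta(t)$ is $\mathcal G$-measurable. By Lemma 5.2 with $p=2$ and the tower property, part 3 holds with
$$\beta=CR^{d/20}T^{-1}\Big(T^{1/2}+\int_{T^{1/2}\le|t|\le T}\beta(t)\,dt\Big).$$
Finally, $\mathbb E\beta\le CR^{d/20-m/4}\le R^{-m/5}$ for large $R$. ∎

We may assume that $R_m^*$ increases with $m$ and that $R_m^*\ge e^m$. For large $R$ put
$$m(R)=\max\{m:R_m^*\le R\},\qquad\eta(R)=R^{-m(R)/2}.$$
Then $m(R)$ is nondecreasing and tends to infinity, $\eta$ is decreasing, and $\eta(R)\ge e^{-(\log R)^2}$.

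The following lemma replaces the independence of distant boxes. Its small enlargements of thresholds, and the trees used after it, follow the renormalization method for strongly correlated percolation in Sznitman (2012).

**Lemma 5.4.** *Let $Q_0$ be finite, and let $Q_i\subset B(x_i,S_i^{1/20})$ for $1\le i\le N$, where each $m(S_i)$ is defined. Assume that the cubes $B(x_i,S_i/4)$ are disjoint. Assume also that, for each $0\le j\le N$,*
$$\operatorname{dist}(x_i,Q_j)\ge S_i/2\quad(i\ne j),\qquad\sum_{i\ne j}\operatorname{dist}(x_i,Q_j)^{-\alpha}\le1 .$$
*If $\lambda$ is the $l$-th smallest eigenvalue of $H_{Q_0}$, then*
$$\mathbb P\big(\operatorname{dist}(\lambda,\sigma(H_{Q_i}))\le2\eta(S_i)\text{ for }1\le i\le N\big)\le\prod_{i=1}^NS_i^{-m(S_i)/5}.$$

**Proof.** Order the boxes so that $S_1\ge\dots\ge S_N$. Let $\mathcal G_i,\beta_i$ be given by Lemma 5.3 for $x_i$, $S_i$ and $m(S_i)$. The $\beta_i$ are independent, and each is measurable with respect to every $\mathcal G_j$.

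Put $D_j=\operatorname{dist}(\lambda,\sigma(H_{Q_j}))$. Ordered eigenvalues are 1-Lipschitz in the supremum norm of the potential. So for $j\neq i$, the variable $D_j$ is within
$$e_{ij}=\eta(S_i)\big(\operatorname{dist}(x_i,Q_j)^{-\alpha}+\operatorname{dist}(x_i,Q_0)^{-\alpha}\big)$$
of a $\mathcal G_i$-measurable variable $D_{ij}$. Also $\sum_{i<j}e_{ij}\le2\eta(S_j)$. Define
$$A_i=\Big\{D_j\le2\eta(S_j)+2\sum_{h<i}e_{hj}\text{ for all }j\ge i\Big\},$$
$$A_i'=\Big\{D_{ij}\le2\eta(S_j)+2\sum_{h<i}e_{hj}+e_{ij}\text{ for all }j>i\Big\}.$$
Then $A_i'\in\mathcal G_i$ and $A_i\subset A_i'\subset A_{i+1}$. On $A_i$ we have $D_i\le6\eta(S_i)$, and $\lambda$ is within $\eta(S_i)$ of a $\mathcal G_i$-measurable variable. Part 3 of Lemma 5.3 therefore gives
$$\mathbb E[\beta_1\cdots\beta_{i-1}\mathbf 1_{A_i}]\le\mathbb E[\beta_1\cdots\beta_i\mathbf 1_{A_i'}]\le\mathbb E[\beta_1\cdots\beta_i\mathbf 1_{A_{i+1}}].$$
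Hence $\mathbb P(A_1)\le\prod_i\mathbb E\beta_i$. ∎

**Proof of Theorem 2.1.** We run a multiscale analysis in the manner of von Dreifus and Klein (1989), in four steps.

**Step 1.** We define the bad points. Let $L_0$ be a large integer, chosen independently of $\kappa$ and $\Lambda$. Put
$$L_{k+1}=L_k^{22},\quad R_k=L_k^{20},\quad m_k=m(R_k),\quad\eta_k=\eta(R_k),\quad\kappa_0=\eta_0e^{-2L_0}/(2d).$$
A point $x\in\mathbb Z^d$ is *$k$-bad at $E$* if one of the following holds.

(a) For some integer $0\le s\le L_k$, we have $\operatorname{dist}(E,\sigma(H_{\Lambda\cap B(x,s)}))\le\eta_k$.

(b) We have $k\ge1$, and $B(x,L_k-L_{k-1})$ contains 44 points that are $(k-1)$-bad at $E$ and have mutual distances greater than $2R_{k-1}$.

A *solution on $B$* is a function $\psi$ that vanishes off $\Lambda$ and satisfies $\kappa\Delta\psi+V\psi=E\psi$ on $\Lambda\cap B$.

**Step 2.** We show that if $x$ is not $k$-bad at $E$, then every solution on $B(x,L_k)$ satisfies
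$$|\psi(x)|\le e^{-\gamma_kL_k}\max_{B(x,L_k+1)}|\psi|. \tag{5.3}$$
Here $\gamma_0=2$ and $\gamma_k=\gamma_{k-1}-2L_{k-1}^{-1/2}$, so that $\gamma_k\ge1$ if $L_0$ is large.

We may assume $x\in\Lambda$. For $k=0$, the failure of (a) with $s=0$ gives $|V(x)-E|>\eta_0$. The equation at $x$ then gives (5.3).

Let $k\ge1$, $\ell=L_{k-1}$ and $\Phi(s)=\max_{B(x,s)}|\psi|$. Suppose that $s+1\le L_k-\ell$ and that the sphere $|y-x|=s+1$ contains no $(k-1)$-bad point. We invert $H_{\Lambda\cap B(x,s)}-E$ and use the induction hypothesis on the sphere. This gives
$$\Phi(s)\le2d(2L_k+1)^d\eta_k^{-1}\max_{|y-x|=s+1}|\psi(y)|\le e^{\sqrt\ell-\gamma_{k-1}\ell}\,\Phi(s+\ell+2).$$
Consider $s=j(\ell+2)$ for $0\le j<\lfloor L_k/(\ell+2)\rfloor$. Since (b) fails, 43 cubes of radius $2R_{k-1}$ cover the $(k-1)$-bad points of $B(x,L_k-\ell)$. Thus the last inequality holds for all but $C\ell^{20}$ values of $j$, hence for at least $(1-C/\ell)L_k/\ell$ values. For the other values we use the monotonicity of $\Phi$. Multiplying the inequalities proves (5.3).

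**Step 3.** We show that for $|x-y|>2R_k$ and every $p$,
$$\mathbb P(x\text{ and }y\text{ are both }k\text{-bad at some }E\in\mathbb R)\le C_pL_k^{-p}. \tag{5.4}$$

Unfolding the definition of a $k$-bad point $x$ gives a tree. Each inner vertex has 44 children as in (b). Each leaf is a triple $(x_i,k_i,s_i)$ as in (a), with set $Q_i=\Lambda\cap B(x_i,s_i)$. The cubes $B(x_i,L_{k_i})$ of the leaves below a vertex $x'$ of level $h$ lie in $B(x',L_h)$.

If two leaves descend from different siblings of level $h$, their levels are at most $h$ and their cubes are at distance at least $R_h$. For a given leaf and a given $h$, at most $44^{h+1}$ other leaves are in this relation to it. We take $L_0$ so large that $\sum_h44^{h+1}R_h^{-\alpha}\le1$.

Let $Z_k$ be the sum, over all geometrically possible trees rooted at $x$, of
$$\prod_iR_{k_i}^{-m_{k_i}/5}=\prod_iL_{k_i}^{-4m_{k_i}}.$$
Then, with $Z_{-1}=0$,
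$$Z_k\le(L_k+1)L_k^{-4m_k}+\big((2L_k+1)^dZ_{k-1}\big)^{44}.$$
Write $Z_k=L_k^{-z_k}$. We obtain $z_0\ge4m_0-2$ and $z_k\ge\min(4m_k-2,\ 2z_{k-1}-88d)-1$. Take $L_0$ so large that $4m_0-3\ge100d$. By induction, $z_k\ge100d$ and $z_k\ge\min(4m_k-3,\ z_{k-1}+1)$. Hence $z_k\to\infty$.

Suppose that $x$ and $y$ are both $k$-bad at $E$. Choose a leaf of maximal level in the two trees, say in the tree of $y$, and call its set $Q_0$. Then $H_{Q_0}$ has an eigenvalue $\lambda$ such that $\operatorname{dist}(\lambda,\sigma(H_{Q_i}))\le2\eta_{k_i}$ for every leaf of the tree of $x$. There are at most $(2L_k+1)^{2d+1}$ choices for $Q_0$ and the index of $\lambda$.

The tree of $x$ has at most $44^k$ leaves, all at distance at least $R_k$ from $Q_0$. So Lemma 5.4 applies with $S_i=R_{k_i}$. The probability in (5.4) is therefore at most $2(2L_k+1)^{2d+1}Z_k$, which proves (5.4).

**Step 4.** We deduce the theorem. By (5.4) and the Borel–Cantelli lemma, the following holds a.s. for each $x$ and all large $k$: if $x$ is $k$-bad at some $E$, then no $y$ with $2R_k<|y-x|\le12R_{k+1}$ is $k$-bad at $E$.

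Let $\psi$ be a polynomially bounded solution on $\mathbb Z^d$ with $\psi(x)\ne0$. By (5.3), $x$ is $k$-bad for all large $k$. For $8R_k\le|y-x|\le8R_{k+1}$ we can then iterate (5.3), starting from $y$, at least $\lfloor|y-x|/(2L_k+2)\rfloor$ times. This gives $\psi(y)=O(e^{-|y|/4})$.

Let $\mu^\Lambda_{yx}$ be the spectral measure of the pair $\delta_y,\delta_x$. For $\mu_x^\Lambda$-almost every $E$, the function $\psi(y)=(d\mu^\Lambda_{yx}/d\mu_x^\Lambda)(E)$ is a solution with $\psi(x)=1$. It is polynomially bounded for almost every such $E$, because $\int|\psi(y)|^2d\mu_x^\Lambda\le1$. Hence $\mu_x^\Lambda$ is carried by eigenvalues, and the spectrum is pure point.

For (2.2) we argue as in Germinet and Klein (2001). We may assume that $2R_k<|x-y|\le2R_{k+1}$ for some $k$. If $x$ is not $k$-bad at $E$, then (5.3) gives
$$\|P_E\delta_x\|\le e^{-L_k}\sum_{x'\in\Lambda\cap B(x,L_k+1)}\|P_E\delta_{x'}\|,$$
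and likewise for $y$. So outside the event in (5.4), $\mathcal C_\Lambda(x,y)\le2(2L_k+3)^de^{-L_k}$. Since $|x-y|\le2L_k^{440}$, (2.2) follows. ∎

**Proof of Theorem 2.2.** Write $u_x^\Lambda(t)=\langle\delta_x,e^{\iota tH_\Lambda}\delta_x\rangle$. Let $Q$ be finite, with $\Lambda\cap B(x,s)\subset Q\subset\Lambda$ and $s\ge1$. Duhamel's formula gives
$$|u_x^\Lambda(t)-u_x^Q(t)|\le2d|t|\sup_{t'}\|\mathbf 1_{\Lambda\setminus Q}e^{\iota t'H_\Lambda}\delta_x\|.$$
By (2.2), for every $p$,
$$\mathbb E|u_x^\Lambda(t)-u_x^Q(t)|\le C_p|t|s^{-p}. \tag{5.5}$$

Fix $m$, and let $\mathcal G_{x,t}$ hide the segment of scale $r(t)$ attached to $x$. Take $s=\sqrt{r(t)}$, which is comparable to a fixed positive power of $|t|$, and take $Q=\Lambda\cap B(x,s)$. By (5.5) and Lemma 5.2, for every $p$ and all large $|t|$,
$$\mathbb E\big|\mathbb E[u_x^\Lambda(t)\mid\mathcal G_{x,t}]\big|\le C_{m,p}|t|^{-p}. \tag{5.6}$$
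So the Fourier transform of $\mathbb E\mu_x^\Lambda$ decays faster than any power, uniformly in $x$ and $\Lambda$. Fourier inversion finishes the proof. ∎

**Proof of Theorem 2.3.** Steps 1 to 3 prove simplicity, and Steps 4 to 6 prove the Poisson limit.

**Step 1.** We show that there is $\tau_0\in(0,1)$ such that a.s., for every eigenvalue $\lambda$ of $H$ and every $p$,
$$\sum_{|y|\le h^{-\tau_0}}\mu_y\big([\lambda-h,\lambda+h]\setminus\{\lambda\}\big)=O(h^p)\qquad(h\to0). \tag{5.7}$$
We also show that every eigenvalue has finite multiplicity. Constants in this step may be random.

Let $\psi_j$ be an orthonormal eigenbasis with eigenvalues $\lambda_j$. As in del Rio, Jitomirskaya, Last and Simon (1996), let $x_j$ be a point where $|\psi_j|$ is maximal. By (2.2), a.s. $\sum_{x,y}\langle x\rangle^{-d-1}\langle x-y\rangle^p\,\mathcal C(x,y)<\infty$ for all $p$. Hence
$$|\psi_j(y)|^2\le\mathcal C(x_j,y)\le C_p\langle x_j\rangle^{d+1}\langle y-x_j\rangle^{-p}. \tag{5.8}$$
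For large $s$, each $\psi_j$ with $|x_j|\le s$ has at least half of its squared norm in $B(0,2s)$. So there are at most $Cs^d$ such $j$.

Fix $m>\max(\alpha,6d)$. Apply Lemma 5.3 at $y$ with $R=|y|$, using part 2 for the eigenvalues of $H_{B(0,R^{1/20})}$. The spectra of $H_{B(0,R^{1/20})}$ and $H_{B(y,R^{1/20})}$ are within $R^{-m/2}$ of each other with probability at most $CR^{d/20-m/5}$. This is summable over $y$, so a.s. it happens for only finitely many $y$.

Now fix an eigenvalue $\lambda$ and take $y=x_j$ with $|x_j|$ large. By (5.8), truncating the eigenfunctions shows that $\lambda$ and $\lambda_j$ lie within $O(|x_j|^{-p})$ of the first and the second spectrum, respectively. Thus $|\lambda_j-\lambda|\ge|x_j|^{-m}$ for all but finitely many $j$. In particular, the multiplicity of $\lambda$ is finite. For small $h$, the inequalities $0<|\lambda_j-\lambda|\le h$ force $|x_j|\ge h^{-1/m}$. Summing (5.8) over these $j$ gives (5.7) with $\tau_0=1/(2m)$.

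**Step 2.** Suppose that $H$ has a multiple eigenvalue with positive probability. We construct two nearby configurations that both have one.

If $\psi,\psi'$ are real orthonormal eigenfunctions for the same eigenvalue, then $\varphi=\psi+\iota\psi'$ satisfies $\varphi\neq0$ and $\sum_x\varphi(x)^2=0$. The Fourier series of $\varphi^2$ is analytic and nonzero. So there is a least $k$ for which the polynomial
$$\Pi_\varphi(\xi)=\frac1{k!}\sum_x\varphi(x)^2(x\cdot\xi)^k$$
is nonzero. Put $m=k+1$. Apply Assumption 2 to the real or imaginary part of $\xi_1^m\Pi_\varphi(\xi)$. It gives a rational $z$ with $|z|=1$ and
$$\Pi_\varphi(\partial)\partial_1^ma_0(z)\ne0. \tag{5.9}$$

The finite rank operators form a separable set. So there are deterministic $k$, $z$, $C_0$ and an operator $P_*$ such that the following event $\mathcal D$ has positive probability: $H$ has an eigenprojection $P$ with
$$\|P-P_*\|<1/4,\qquad\|P\delta_x\|\le C_0e^{-|x|/4}\quad\text{for all }x,$$
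whose range contains a vector $\varphi$ as above, with this $k$, that satisfies (5.9). The set $\mathcal D$ is a projection of a Borel set, so it is measurable for the completed measure.

Use this $m$ and this $z$ to define the segment of scale $r$ attached to $0$. Resample its variables from their conditional law given the record, and keep all other variables. Primes will refer to the new configuration, which has the same law as the old one. We have $\varepsilon'_{(s)}-\varepsilon_{(s)}=\zeta_s'-\zeta_s$, and $|M_j'-M_j|\le2e^{-\sqrt n}$ for $j<m$. By Lemma 5.1,
$$\mathbb E\cos\big(\theta_0(M_m'-M_m)\big)=\mathbb E\big|\mathbb E[e^{\iota\theta_0M_m}\mid\mathcal R]\big|^2\to0\qquad(r\to\infty).$$
Since $\cos1>1/2$, the event $G_r=\{|M_m'-M_m|\ge1/\theta_0\}$ has probability at least $1/4$ for large $r$.

Approximate $\mathcal D$ by an event that depends on finitely many innovations. For large $r$, that event is independent of $G_r$ and is unchanged by the resampling. It follows that
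$$\liminf_{r\to\infty}\mathbb P(\varepsilon\in\mathcal D,\ \varepsilon'\in\mathcal D,\ G_r)\ge\mathbb P(\mathcal D)/4 .$$
Realize the resamplings for all $r$ on one probability space. With positive probability, (5.7) holds for $\varepsilon$ and the last event occurs for infinitely many $r$.

**Step 3.** We derive a contradiction along these $r$. Let $\lambda,P,\varphi$ witness $\varepsilon\in\mathcal D$; they do not depend on $r$. Let $\lambda',P'$ witness $\varepsilon'\in\mathcal D$. Put
$$Y(x)=V'(x)-V(x)=\sum_sa(x+y_r+se_1)(\zeta_s'-\zeta_s),\qquad w=n^{m+1}r^{-\alpha-m}.$$
Taylor's formula gives $|Y|\le Cw$ on $B(0,r/2)$, and $|Y|\le Cn$ everywhere. Hence $\|YP\|+\|YP'\|\le Cw$.

Since $\|P-P'\|<1/2$, there is $\varphi'$ in the range of $P'$ with $P\varphi'=\varphi$ and $\|\varphi'\|\le2\|\varphi\|$. Applying $P$ to $(H+Y)\varphi'=\lambda'\varphi'$ gives
$$(\lambda'-\lambda)\varphi=PY\varphi'. \tag{5.10}$$
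So $|\lambda'-\lambda|\le Cw$ and $\|(H-\lambda)\varphi'\|\le Cw$.

Split $\varphi'-\varphi=(1-P)\varphi'$ according to the spectral projections of $H$, with $h=r^{-1/4}$. The part with energies farther than $h$ from $\lambda$ has norm at most $Cw/h$. The remaining part is $O(h^p)$ for every $p$, by (5.7) and the bound $|\varphi'(x)|\le Ce^{-|x|/4}$. Thus $\|\varphi'-\varphi\|\le Cwr^{1/4}$.

Multiply (5.10) by $\varphi(x)$ and sum over $x$. Since $P$ is real and symmetric and $\sum\varphi^2=0$, we get $\sum_x\varphi Y\varphi'=0$. Therefore
$$\Big|\sum_xY(x)\varphi(x)^2\Big|\le\|Y\varphi\|\,\|\varphi'-\varphi\|\le Cr^{-2\alpha-2m+1/2}. \tag{5.11}$$

On the other hand, put $F(y)=\sum_x\varphi(x)^2a(x+y)$. The moments of $\varphi^2$ of order less than $k$ vanish, so for each $j$,
$$\partial_1^jF(y)=\Pi_\varphi(\partial)\partial_1^ja(y)+O(|y|^{-\alpha-j-k-1}).$$
Expanding $F(y_r+se_1)$ in $s$, we find
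$$\sum_xY(x)\varphi(x)^2=\partial_1^mF(y_r)(M_m'-M_m)+O\big(n^{m+2}r^{-\alpha-m-k-1}+e^{-\sqrt n}\big).$$
By (5.9) and the definition of $G_r$, the modulus is at least $cr^{-\alpha-m-k}=cr^{-\alpha-2m+1}$ for large $r$. This contradicts (5.11). So the spectrum is a.s. simple.

**Step 4.** We select the energies. Put $h=L^{-1/2}$, $\ell=h^{-\tau_0}$ and
$$D_L(\lambda)=\min\Big\{1,\ \Big|1-\sum_{|y|\le\ell}\mu_y(\{\lambda\})\Big|+\sum_{|y|\le\ell}\mu_y\big([\lambda-h,\lambda+h]\setminus\{\lambda\}\big)\Big\}.$$
By simplicity and (5.7), a.s. $D_L(\lambda)\to0$ for every eigenvalue $\lambda$. The measures
$$A\mapsto\mathbb E\int_A\sup_{L\ge j}D_L\,d\mu_0$$
decrease in $j$, are dominated by $\rho(\lambda)\,d\lambda$, and have total mass tending to zero. So their densities $\rho_j$ decrease to zero almost everywhere. From now on, $E$ is a Lebesgue point of every $\rho_j$ with $\rho_j(E)\to0$. Almost every $E$ has this property.

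**Step 5.** We remove the local dependence. Fix $0\le f\in C_c^\infty(\mathbb R)$. Write $\Lambda=\Lambda_L$ and $g_L(\lambda)=g(|\Lambda|(\lambda-E))$ for any function $g$. Set
$$X_x=\int f_L\,d\mu_x,\qquad X_x'=\int f_L\,d\mu_x^{B(x,\ell/2)},\qquad S=\sum_{x\in\Lambda}X_x .$$
By Theorem 2.2, both $\mathbb EX_x$ and $\mathbb E\int f_L\,d\mu_x^\Lambda$ are $O(1/|\Lambda|)$. Fourier inversion and (5.5) give $\mathbb E|X_x-X_x'|=O(L^{-p})$ for every $p$. They give the same bound for $X_x-\int f_L\,d\mu_x^\Lambda$ when $B(x,\ell)\subset\Lambda$. The other $x\in\Lambda$ form a proportion $o(1)$. Hence $\mathbb E|\xi_{L,E}(f)-S|\to0$.

For $s\in[0,1]$ define $g=fe^{-sf}$ and
$$\mathcal L(s)=\mathbb Ee^{-sS},\qquad N_x=\sum_{|y-x|\le\ell}X_y,\qquad F_x=\exp\Big(-s\sum_{y\in\Lambda,\,|y-x|>\ell}X_y'\Big).$$
The same estimates give
$$-\mathcal L'(s)=\sum_{x\in\Lambda}\mathbb E[X_xe^{-sN_x}F_x]+o(1).$$
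For large $L$, the support of $f_L$ has diameter less than $h$. So $|e^{-sN_0}-e^{-sf_L(\lambda)}|\le CD_L(\lambda)$ on that support. Consequently, for every $j$,
$$\limsup_{L\to\infty}|\Lambda|\,\mathbb E\Big|X_0e^{-sN_0}-\int g_L\,d\mu_0\Big|\le C\lim_{L\to\infty}|\Lambda|\int f_L(\lambda)\rho_j(\lambda)\,d\lambda=C\rho_j(E)\int f .$$
Let $j\to\infty$. By stationarity and Fourier inversion,
$$-\mathcal L'(s)=\frac1{2\pi}\int\widehat g(-t/|\Lambda|)\,e^{-\iota tE}\,\Psi(t)\,dt+o(1),\qquad\Psi(t)=\frac1{|\Lambda|}\sum_{x\in\Lambda}\mathbb E[u_x(t)F_x]. \tag{5.12}$$

**Step 6.** We evaluate (5.12). Fix $\tau\in(0,1/8]$ with $(d+3)\tau\le(\alpha q-d)/4$. The range $|t|>L^{d+1}$ contributes $o(1)$, because $|\Psi|\le1$ and $\widehat g$ decays rapidly.

Let $L^\tau\le|t|\le L^{d+1}$. The variable $F_x$ depends only on the values of $V$ outside $B(x,\ell/2)$. By Fourier inversion and Duhamel's formula, it is a Lipschitz function of them, with constant $C|\Lambda|^2$ in the supremum norm.

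Fix $m$ so large that, for large $L$, we have $4r(t)\le\ell/2$ and the bound (5.2) is at most $L^{-3d-2}$ for $|v|\ge\ell/2$. This is possible because $\ell$ is a fixed power of $L$ and, for fixed $m$, the term $e^{-\sqrt n}$ is smaller than every power of $1/L$ in this range of $t$. Then $F_x$ is within $CL^{-d-2}$ of a $\mathcal G_{x,t}$-measurable variable with values in $[0,1]$. By (5.6), $\Psi(t)=O(L^{-d-2})$. So this range also contributes $o(1)$.

Let $|t|\le L^\tau$. We have
$$\mathbb E|F_x-e^{-sS}|\le C\ell^d/|\Lambda|+O(L^{-1})\le CL^{-1/2}.$$
In $u_x(t)$, replace $H$ by $H_{B(x,L^\tau)}$, and then keep only the terms of (1.1) of range at most $\sqrt L$. By (5.5), (2.1) and the inequality $\mathbb E\min(1,|Z|)\le(\mathbb E|Z|^q)^{1/2}$, the error in $L^1$ is at most
$$CL^{-1}+CL^{(d+1)\tau-(\alpha q-d)/4}\le CL^{-2\tau}.$$
The new variables are bounded and have dependence range $O(\sqrt L)$. Their average over $\Lambda$ thus has standard deviation $O(L^{-d/4})$. Since $\mathbb Eu_x(t)=\widehat\rho(t)$, we conclude that $\Psi(t)=\widehat\rho(t)\mathcal L(s)+O(L^{-2\tau})$.

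Inserting these estimates in (5.12) and using $\widehat\rho\in L^1$, we obtain
$$-\mathcal L'(s)=\rho(E)\Big(\int fe^{-sf}\Big)\mathcal L(s)+o(1)$$
for each $s\in[0,1]$. The error is bounded uniformly in $s$ and $L$, because $|\mathcal L'|\le\mathbb ES\le C$. Integrating this differential equation from $\mathcal L(0)=1$ gives
$$\lim_{L\to\infty}\mathbb Ee^{-\xi_{L,E}(f)}=\lim_{L\to\infty}\mathcal L(1)=\exp\Big(-\rho(E)\int(1-e^{-f})\Big).$$
The intensities of $\xi_{L,E}$ are uniformly bounded, so this extends to all continuous $f\ge0$ with compact support. The limit is the Laplace functional of the required Poisson process. ∎

The last lemma verifies Assumption 2 for isotropic tails.

**Lemma 5.5.** *If $\alpha>0$ and $\alpha\notin\{d-2,d-4,\dots\}$, then $a_0(x)=\|x\|^{-\alpha}$ satisfies Assumption 2.*

**Proof.** Write a homogeneous polynomial of degree $k$ as $\Pi(\xi)=\sum_j\|\xi\|^{2j}h_{k-2j}(\xi)$, where $h_l$ is harmonic and homogeneous of degree $l$. For $\gamma>0$ we have
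$$\sum_i\partial_i^2\|x\|^{-\gamma}=\gamma(\gamma+2-d)\|x\|^{-\gamma-2},$$
and Hobson's formula gives
$$h_l(\partial)\|x\|^{-\gamma}=(-1)^l\gamma(\gamma+2)\cdots(\gamma+2l-2)\,h_l(x)\|x\|^{-\gamma-2l}.$$
So on the Euclidean unit sphere, $\Pi(\partial)a_0=\sum_jb_jh_{k-2j}$ with all $b_j\ne0$. Spherical harmonics of different degrees are orthogonal. Hence this sum vanishes only if $\Pi=0$. ∎
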